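\documentclass[11pt,fleqn]{article}
\usepackage[a4paper]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\p{\mathfrak p}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\A{\mathcal A}
\newcommand\ii{\mathbf i}
\newcommand\half{\tfrac12}
\newcommand\ot{\otimes}

\title{Gelfand-Tsetlin modules with arbitrary singularities\\ over $\so(n)$ and $\gl(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
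Generic Gelfand-Tsetlin modules form a flat family over the complement of a
hyperplane arrangement, and Zadunaisky showed that for $\gl(n,\CC)$ this
family extends across one hyperplane. We extend it across the whole
arrangement, for $\so(n,\CC)$ as well as $\gl(n,\CC)$, and show that the
extension is locally unique up to a scalar. The fibers have explicit bases, and
every simple Gelfand-Tsetlin module is a subquotient of one of them. We
determine which fibers are simple and obtain the sharp bound for
Gelfand-Tsetlin multiplicities.
\end{abstract}

\section{Introduction}
In 1950 I.~Gelfand and M.~Tsetlin found bases of the finite dimensional simple
modules over $\gl(n,\CC)$ \cite{GT1} and $\so(n,\CC)$ \cite{GT2}, with formulas
for the action of the generators. The basis vectors are indexed by tableaux and
are eigenvectors of a commutative subalgebra $\Gamma$ of the enveloping algebra
$U$. Finitely generated modules on which $\Gamma$ acts locally finitely are now
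called Gelfand-Tsetlin modules. Yu.~Drozd, V.~Futorny and S.~Ovsienko \cite{DFO}
obtained infinite dimensional examples over $\gl(n,\CC)$ by evaluating the
formulas at complex tableaux that avoid their poles. Futorny, D.~Grantcharov and
L.~E.~Ram\'irez \cite{FGR} attached modules to tableaux lying on one polar
hyperplane. P.~Zadunaisky \cite{Zad} then explained these as fibers of a flat
family: his main theorem gives a $U$-stable lattice that extends the family of
generic modules across that hyperplane.

The case of $\gl(n,\CC)$ is by now well understood. Each character of $\Gamma$
occurs in finitely many simple modules \cite{Ovs,FO2}. Ram\'irez and Zadunaisky
\cite{RZ} built lattices for arbitrary singularities, and other constructions
appear in \cite{Vis,EMV}. These were extended to rational and principal Galois
orders in \cite{Har,FGRZ1}, the sharp multiplicity bound was found in
\cite{FGRZ2}, and the simple modules were classified in \cite{KTWWY,Web}.

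Much less is known for $\so(n,\CC)$. The modules of V.~Mazorchuk \cite{Maz} and
J.~Disch \cite{Dis} avoid the poles of the formulas, and we know of no analogue
even of the $1$-singular modules. M.~Colarusso and S.~Evens
\cite[Remark 5.20]{CE} announced a flatness theorem with applications to
orthogonal Gelfand-Tsetlin modules, but we have not found this work in print.
The constructions for $\gl(n,\CC)$ use the symmetry of the formulas under the
Weyl groups of the rows. The rational form of the orthogonal formulas depends on
choosing one half of the linear forms $\pm x_{m,i}\pm x_{m+1,j}$, and for
$n\geq5$ no half is stable under these groups. There are also new poles at
half-integers, some of them in the diagonal coefficients.

In this article we treat both Lie algebras and all singularities at once. Let
$\CC^N$ be the space of tableaux. In Theorem \ref{T:main} we extend the generic
family to a flat family $V(v)$ over all of $\CC^N$, show that locally any other
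extension differs from it by a scalar, and give bases and multiplicities for its
fibers. The theorem of \cite{Zad} is recovered by taking $\gl(n,\CC)$ and
removing all hyperplanes but one from the base. In Theorem \ref{T:universal} we
prove that $V(v)$ has finite length, and that every simple module in which the
character of $v$ occurs is one of its subquotients. Theorem \ref{T:simple}
decides exactly when $V(v)$ is simple. As a consequence, the largest
multiplicity of a character of $\Gamma$ in a simple Gelfand-Tsetlin module over
$\so(n,\CC)$ is the product of the orders of the Weyl groups of
$\so(2),\dots,\so(n-1)$.

To our knowledge these results are new for $\so(n,\CC)$, although the finiteness
statements may be among those announced in \cite{CE}. For $\gl(n,\CC)$ we claim
only new proofs, except perhaps for the uniqueness of the extension. We do not
obtain a parametrization of the simple modules like that of \cite{KTWWY}. The
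use of lattices is taken from \cite{Zad}, and that of divided differences from
\cite{RZ,EMV}. Defining a lattice by conditions on residues goes back to
\cite{GKV}. Our wall-crossing recursion is modelled on B.~Webster's treatment of
Coulomb branches, see \cite{Web}. Weyl group actions twisted by a change of
half, as in Lemma \ref{L:symmetry}, also appear in recent work on
orthosymplectic Coulomb branches \cite{SSX}.

\section{Gelfand-Tsetlin tableaux}
Fix $n\geq3$. We write $\g_m$ either for $\gl(m,\CC)$ (the \emph{linear case})
or for $\so(m,\CC)$ (the \emph{orthogonal case}), and put $\g=\g_n$. Let $r_m$
be the rank of $\g_m$, with $r_0=0$, and let $N=r_1+\dots+r_n$. A
\emph{tableau} is a point $v\in\CC^N$, whose $m$-th row has entries
$v_{m,1},\dots,v_{m,r_m}$. Let $\Lambda=\CC[x_{m,i}]$ be the ring of polynomial
functions on $\CC^N$ and $K$ its fraction field. The Weyl group $W_m$ of $\g_m$
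acts on the $m$-th row by permutations or signed permutations. We set
$W'=W_1\times\dots\times W_{n-1}$ and $W=W'\times W_n$.

Let $\ZZ_0^N$ be the group of integral tableaux with zero $n$-th row, and let
$\delta^{m,i}$ be the standard basis of $\CC^N$. For $m<n$, the elements of
$\mathcal S_m=\{\pm\delta^{m,i}\mid 1\leq i\leq r_m\}$ are called \emph{steps}.
We use two sets of linear forms. In both, $m<n$.
\begin{itemize}
\item $R^+$ consists of the forms $x_{m,i}-x_{m,j}$ with $i<j$. In the
orthogonal case it also contains $x_{m,i}+x_{m,j}$ for $i<j$ and, if $m$ is odd,
$2x_{m,i}$. We put $R=R^+\cup-R^+$.
\item $P$ consists of the forms $x_{m,i}-x_{m+1,j}$ and, in the orthogonal case,
the forms $x_{m,i}+x_{m+1,j}$.
\end{itemize}
The reflections in $W'$ are the maps $s_\alpha(v)=v-\alpha(v)\alpha^\vee$ with
$\alpha\in R^+$, where $\alpha^\vee$ is $\delta^{m,i}-\delta^{m,j}$,
$\delta^{m,i}+\delta^{m,j}$ or $\delta^{m,i}$ respectively.

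\begin{Definition}
A \emph{root form} is a function $a=\alpha+k$ with $\alpha\in R^+$ and
$k\in\ZZ$. An \emph{interlacing form} is a function $\phi=\beta+k+\half$ with
$\beta\in P$ and $k\in\ZZ$. Their zero sets are the \emph{root} and
\emph{interlacing hyperplanes}. A tableau is \emph{generic} if it lies on no
root hyperplane.
\end{Definition}

When a root form $a=\alpha+k$ is fixed, we write $s(v)=v-a(v)\alpha^\vee$ for
the reflection in its hyperplane. For $z\in\ZZ_0^N$ we then put
\[
t(z)=\alpha(z)-k,\qquad z'=z-t(z)\alpha^\vee .
\]
Thus $\alpha(x+z)=a+t(z)$, $t(z')=-t(z)$ and $-z'=s(-z)$. Finally, for $j\geq0$
we set $(b)_j=b(b+1)\cdots(b+j-1)$ and $(b)_{-j}=1/(b-j)_j$.

\section{Gelfand-Tsetlin modules}
Let $U=U(\g)$. The \emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U$ is
generated by the centers of the $U(\g_m)$ with $m\leq n$. The Harish-Chandra
isomorphisms identify $\Gamma$ with $\Lambda^W$. Under this identification the
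$m$-th row of a tableau plays the role of a highest weight of $\g_m$ shifted by
the half sum $\rho_m$ of the positive roots. Each tableau $v$ gives a maximal
ideal $\m_v\subset\Gamma$, and we write $M[v]$ for the corresponding generalized
eigenspace of a module $M$.

\begin{Definition}
A \emph{Gelfand-Tsetlin module} is a finitely generated $U$-module which is the
sum of its subspaces $M[v]$.
\end{Definition}

\subsection{Finite dimensional representations}
For each step $e$ set
\[
f_e=\prod_{\beta\in P,\ \beta(e)=1}\bigl(\beta+\half\bigr)\Big/
\prod_{\alpha\in R,\ \alpha(e)>0}(\alpha)_{\alpha(e)} .
\]
Let $\ii=\sqrt{-1}$ and $\gamma_m=\ii^{\,r_{m+1}}$. In the orthogonal case, for
odd $m<n$, put
\[
d_m=-\frac{\gamma_m}{2}\,
\frac{\prod_l x_{m+1,l}\,\prod_l x_{m-1,l}}{\prod_j(x_{m,j}^2-\frac14)} ,
\]
and put $d_m=0$ in all other cases.

In the orthogonal case, call a tableau $\lambda$ a \emph{positive pattern} if
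$0<\lambda_{m,i}\in\frac m2+\ZZ$ and
$\lambda_{m+1,i}>\lambda_{m,i}>\lambda_{m+1,i+1}$ whenever these entries exist.
Let $b_m=\half$ for even $m$ and $b_m=2$ for odd $m$. In this notation the
classical formulas read as follows.

\begin{Theorem}[\cite{GT2}, {\cite[\S18.1.2]{VK}}]\label{T:GT}
Let $\g=\so(n,\CC)$. The positive patterns $\lambda$ with a given $n$-th row
$\mu+\rho_n$ index linearly independent vectors $|\lambda\rangle$ of the simple
module of highest weight $\mu$, and $c|\lambda\rangle=c(\lambda)|\lambda\rangle$
for $c\in\Gamma$. If all the $\lambda+e$ are positive patterns, then
$I_m=E_{m+1,m}-E_{m,m+1}$ acts by
\[
I_m|\lambda\rangle=\sum_{e\in\mathcal S_m}\pm\, b_m\,
\bigl|f_e(\lambda)f_{-e}(\lambda+e)\bigr|^{1/2}\,|\lambda+e\rangle
+\frac{b_m}{\ii\gamma_m}\,d_m(\lambda)\,|\lambda\rangle ,
\]
where the sign is that of the step $e$.
\end{Theorem}

\subsection{Generic Gelfand-Tsetlin modules}
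Put $X_m=\ii\gamma_mb_m^{-1}I_m$ in the orthogonal case and
$X_m=E_{m+1,m}-E_{m,m+1}$ in the linear case. In both cases $\Gamma$ and the
$X_m$ generate $U$. Let $V_K$ be the $K$-vector space with basis
$\{T(z)\mid z\in\ZZ_0^N\}$.

\begin{Proposition}\label{P:generic}
The algebra $U$ acts $K$-linearly on $V_K$, with $cT(z)=c(x+z)T(z)$ for
$c\in\Gamma$ and
\begin{equation}\label{E:action}
X_mT(z)=\sum_{e\in\mathcal S_m}f_e(x+z)\,T(z+e)+d_m(x+z)\,T(z).
\end{equation}
\end{Proposition}
\begin{proof}
The linear case is \cite[\S3.2]{Zad}, whose variables are
$x_{m,i}-\frac{m-1}2$. In the orthogonal case we follow the same argument; see
\cite{Dis,GKL} for other rational forms of the formulas. For a positive pattern
$\lambda$ define $\nu(\lambda)>0$ by
\[
\nu(\lambda)^2=\prod_{\alpha\in R^+}|\alpha(\lambda)|\,
\prod_{\beta\in P}\Bigl(\bigl(|\beta(\lambda)|-\half\bigr)!\Bigr)^{\operatorname{sgn}\beta(\lambda)} .
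\]
Comparing factors gives
$\nu(\lambda+e)^2/\nu(\lambda)^2=|f_e(\lambda)/f_{-e}(\lambda+e)|$. Each $f_e$
has constant sign on the patterns in question. For $e=\delta^{m,j}$ and
$u=\lambda_{m,j}+\half$, the product $f_e(\lambda)f_{-e}(\lambda+e)$ is a
positive multiple of
$\prod_l(u^2-\lambda_{m+1,l}^2)\prod_l(\lambda_{m-1,l}^2-u^2)$, which has sign
$(-1)^{r_{m+1}}=\gamma_m^2$. Hence in the basis
$\nu(\lambda)^{-1}|\lambda\rangle$ the off-diagonal coefficients of $X_m$ are
$\omega_ef_e(\lambda)$, for constants $\omega_e$ with $\omega_e\omega_{-e}=1$.
Rescaling the basis by a character of $\ZZ^N$ removes these constants.

Now take a noncommutative polynomial in the $X_m$ and elements of $\Gamma$ that
vanishes in $U$. By \eqref{E:action} it sends $T(z)$ to a finite sum
$\sum_yg_y(x+z)T(z+y)$ with $g_y\in K$. By Theorem \ref{T:GT} each $g_y$
vanishes at all positive patterns that satisfy the defining inequalities with a
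large enough margin. These are Zariski dense, so $g_y=0$.
\end{proof}

Let $\A\subset K$ be obtained from $\Lambda$ by inverting all root forms. The
module $V_\A=\bigoplus_z\A T(z)$ is $U$-stable, and its fibers at generic
tableaux are the \emph{generic} Gelfand-Tsetlin modules.

For a prime $\p\subset\Lambda$, we say that $y,z\in\ZZ_0^N$ lie in the same
\emph{$\p$-block} if $c(x+y)\equiv c(x+z)\bmod\p$ for all $c\in\Gamma$.
Equivalently, for some $w\in W$ the map $v\mapsto w(v+z)-y$ fixes the zero set
of $\p$ pointwise. In particular blocks are finite. For $M\subset V_K$ and a
block $O$ we write $M_O=M\cap\bigoplus_{z\in O}KT(z)$.

\begin{Lemma}\label{L:blocks}
Let $\p$ be a prime of $\Lambda$.
\begin{enumerate}[(1)]
\item Every $\Lambda_\p\Gamma$-submodule $M\subset V_K$ is the direct sum of the
$M_O$.
\item Suppose $\p$ has height one. If $\p=(a)$ for a root form $a$, the blocks
are the sets $\{z,z'\}$. Otherwise they are singletons.
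\item Suppose $\p$ has height one and contains no root form. Then
$\Lambda_\p UT(z)=\bigoplus_y\Lambda_\p T(y)$, unless $\p=(\phi)$ for an
interlacing form with $\phi(-z)>0$. In that case
\[
\Lambda_\p UT(z)=\bigoplus_{\phi(-y)>0}\Lambda_\p T(y)\ \oplus
\bigoplus_{\phi(-y)<0}\phi\,\Lambda_\p T(y).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Given finitely many blocks, choose $c\in\Gamma$ that separates them modulo
$\p$. The polynomials $\prod_{z\in O}(\mathsf t-c(x+z))\in\Lambda_\p[\mathsf t]$
are pairwise comaximal, so the projections to these blocks are polynomials in
$c$.

(2) If $v\mapsto w(v+z)-y$ fixes a hypersurface, then $w=1$ or $w$ is a
reflection. If $w\in W_n$, this forces $y=z$. If $w=s_\alpha$, then
$y-s_\alpha z=k\alpha^\vee$ with $k\in\ZZ$. The hypersurface is then
$\alpha+k=0$, and $y=z'$.

(3) The $d_m(x+y)$ lie in $\Lambda_\p$. The coefficient $f_e(x+y)$ is a unit of
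$\Lambda_\p$, unless $\p=(\phi)$ and $\phi(-y)>0>\phi(-y-e)$, in which case it
generates $\p\Lambda_\p$. The lattice points on each side of an interlacing
hyperplane are connected by steps, so the claim follows from (1) and (2).
\end{proof}

In particular $T(0)$ generates $V_K$ over $K\ot U$. We now describe the
symmetries of $V_K$. For $w\in W$ let $\kappa_m(w)$ be the number of signs that
$w$ changes in row $m$, and set
$\varepsilon_w(z)=\prod_{m,i}(-1)^{\kappa_{m-1}(w)z_{m,i}}$.

\begin{Lemma}\label{L:symmetry}
For $y\in\ZZ_0^N$ and $w\in W$, the following additive bijections of $V_K$
commute with $U$:
\begin{align*}
\tau_y\bigl(fT(z)\bigr)&=f(x+y)\,T(z+y),\\
\tilde w\bigl(fT(z)\bigr)&=f(w^{-1}x)\,\varepsilon_w(z)
\prod_{\beta\in P\setminus wP}\bigl(\beta+\half\bigr)_{\beta(wz)}\;T(wz).
\end{align*}
The maps $\tilde w$ define a semilinear action of $W$ that fixes $T(0)$.
\end{Lemma}
\begin{proof}
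The claim for $\tau_y$ is clear. Since $R$, $d_m$ and $\Gamma$ are
$W$-invariant, the map $fT(z)\mapsto f(w^{-1}x)T(wz)$ turns \eqref{E:action}
into the same formula with $wP$ in place of $P$. The set $wP$ is obtained from
$P$ by negating the elements of $P\setminus wP$. When $z$ is replaced by $z+e$,
the factor $(\beta+\half)_{\beta(z)}$ is multiplied by $\beta(x+z)+\half$ if
$\beta(e)=1$, and by $-1/(-\beta(x+z)+\half)$ if $\beta(e)=-1$. So rescaling by
these factors restores $P$, up to one sign for each $\beta\in P\setminus wP$
with $\beta(e)=-1$. For $e\in\mathcal S_m$ the number of such $\beta$ has the
parity of $\kappa_{m-1}(w)$, and $\varepsilon_w$ corrects this sign. Finally,
$\tilde w_1\tilde w_2$ and $\widetilde{w_1w_2}$ agree on the generator $T(0)$,
so they are equal.
\end{proof}

\section{The construction of singular Gelfand-Tsetlin modules}
\subsection{One hyperplane}
Fix a root form $a=\alpha+k$, with $\alpha$ in row $m$. In this subsection
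congruences are taken in $\Lambda_{(a)}$ modulo $a$. Writing $\lambda=x+z$ and
$t=t(z)$, set
\[
h(z)=\begin{cases}
1&\text{if }\alpha=x_{m,i}-x_{m,j},\\[2pt]
\prod_l(\lambda_{m,i}+\lambda_{m+1,l}+\half)_{-t}\,
(\lambda_{m,i}-\lambda_{m+1,l}+\half)_{-t}&\text{if }\alpha=x_{m,i}+x_{m,j},\\[2pt]
\gamma_m^{\,t}\prod_l(\lambda_{m,i}+\lambda_{m+1,l}+\half)_{-t}
&\text{if }\alpha=2x_{m,i}.
\end{cases}
\]
This is a unit of $\Lambda_{(a)}$. We have $h(z)h(z')=1$, and $h(z)=1$ if $t=0$.

\begin{Definition}
Let $A(z)=\bigl(T(z)-h(z)T(z')\bigr)/a$, and let $L_{(a)}$ be the
$\Lambda_{(a)}$-span of all the $T(z)$ and $A(z)$.
\end{Definition}

The component of $L_{(a)}$ in the block of $z$ has basis $T(z)$ if $t(z)=0$, and
basis $T(z),A(z)$ otherwise. Put $F=\bigoplus_z\Lambda_{(a)}T(z)$.

\begin{Lemma}\label{L:sigma}
There is an $s$-semilinear bijection $\sigma$ of $V_K$ that commutes with $U$
and satisfies $\sigma T(z)=h_1(z)T(z')$, where $h_1(z)\equiv h(z)$. Its square
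is a scalar $\rho\equiv1$. The operator $\partial=a^{-1}(1-\sigma)$ preserves
$L_{(a)}$, and $L_{(a)}=F+\partial F$.
\end{Lemma}
\begin{proof}
The map $\tau_{k\alpha^\vee}\tilde s_\alpha$ is $s$-semilinear. Up to a unit
independent of $z$, it sends $T(z)$ to
\[
\varepsilon_{s_\alpha}(z)\prod_{\beta\in P\setminus s_\alpha P}
\bigl(\beta+\half\bigr)_{\beta(z')}\;T(z').
\]
If $\alpha=x_{m,i}-x_{m,j}$, the coefficient is $1$. Otherwise
$P\setminus s_\alpha P$ is a disjoint union of pairs $\{\beta,\alpha-\beta\}$,
where $\beta$ runs over the forms $x_{m,i}\pm x_{m+1,l}$ that occur in $h$. We
have
\[
\alpha-\beta\equiv-k-\beta,\qquad(\alpha-\beta)(z')=k-\beta(z),\qquad
\beta(z')=\beta(z)-t .
\]
By the identity $(1-b)_{-j}=(-1)^j/(b)_j$, a pair contributes
$(-1)^{\beta(z)}(\beta(x+z)+\half)_{-t}$ modulo $a$, up to a unit independent of
$z$. The total sign $\varepsilon_{s_\alpha}(z)\prod(-1)^{\beta(z)}$ is $1$ if
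$\alpha=x_{m,i}+x_{m,j}$, and is $(-1)^{r_{m+1}z_{m,i}}=\gamma_m^{t+k}$ if
$\alpha=2x_{m,i}$. So a scalar multiple $\sigma$ of
$\tau_{k\alpha^\vee}\tilde s_\alpha$ has the required form.

The map $\sigma^2$ is $K$-linear, commutes with $U$ and rescales $T(0)$, so it
is a scalar $\rho\equiv h(0)h(0')=1$. It commutes with $\sigma$, so $\rho$ is
$s$-invariant and $a^2$ divides $1-\rho$. Hence
$\partial^2=(1-\rho)/a^2\in\Lambda_{(a)}$. Since
$\partial(fT(z))\in fA(z)+F$ for $f\in\Lambda_{(a)}$, we get
$L_{(a)}=F+\partial F$, and $\partial$ preserves this module.
\end{proof}

\begin{Proposition}\label{P:hyperplane}
The module $L_{(a)}$ is $U$-stable, and it is generated over $\Lambda_{(a)}U$ by
any element not in $aL_{(a)}$. Consequently the $\Lambda_{(a)}U$-submodules of
$V_K$ are $0$, $V_K$ and the $a^jL_{(a)}$ with $j\in\ZZ$.
\end{Proposition}
\begin{proof}
The coefficient $f_e(x+z)$ is a unit of $\Lambda_{(a)}$ except in the following
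two cases, where it has a simple pole:
\begin{enumerate}[(i)]
\item $t(z)=0\neq t(z+e)$;
\item $t(z)t(z+e)<0$, which means that $\alpha=2x_{m,i}$, $t(z)=\pm1$ and
$z+e=z'$.
\end{enumerate}
A diagonal coefficient has a pole only if $\alpha=2x_{m,i}$ and $t(z)=\pm1$. The
pole is then simple and occurs in $d_m(x+z)$.

Since $\partial$ commutes with $U$ and $\Gamma$ preserves $F$, stability follows
from Lemma \ref{L:sigma} once we show that $u=X_lT(z)\in L_{(a)}$ for all $l$
and $z$. This is clear when there is no pole. In case (i) we have $au\in F$ and
$\sigma u=h_1(z)u$ with $h_1(z)\equiv1$. So $(1+h_1(z))u=\partial(au)$ lies in
$L_{(a)}$, and so does $u$. In case (ii) put $\lambda=x+z$, $t=t(z)$ and
\[
Y=\prod_l\lambda_{m+1,l},\qquad
\Omega=\prod_l\lambda_{m-1,l}\Big/\prod_{j\neq i}\bigl(\lambda_{m,j}^2-\tfrac14\bigr).
\]
Substituting $\lambda_{m,i}\equiv t/2$ and using $\gamma_m^2=(-1)^{r_m+1}$, we
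find
\[
a\,d_m(\lambda)\equiv-t\gamma_mY\Omega,\qquad
a\,f_e(\lambda)\equiv t\,\gamma_m^{1+t}\,Y^{1-t}\,\Omega,\qquad
h(z)\equiv(\gamma_m/Y)^t .
\]
Hence $u\in-t\gamma_mY\Omega\,A(z)+F$. This proves stability.

Next let $M$ be a nonzero submodule of $L_{(a)}/aL_{(a)}$. It is the sum of its
block components by Lemma \ref{L:blocks}. For $c=\sum_ix_{m,i}^2\in\Gamma$ we
have
\begin{equation}\label{E:jordan}
\bigl(c-c(x+z)\bigr)A(z)=t(z)\,|\alpha^\vee|^2\,h(z)T(z')
\in t(z)\,|\alpha^\vee|^2\,T(z)+aL_{(a)} .
\end{equation}
So $M$ contains some $T(z)$, and a vector in a block of rank two generates that
block over $\Gamma$ as soon as it involves $A(z)$.

For $e\in\mathcal S_l$ consider the component of $X_l$ from the block of $z$ to
the block of $z+e$. Suppose first that $t(z)t(z+e)>0$. Then $(z+e)'\neq z$, and
$(z+e)'$ is not one step away from $z$, since otherwise $z$ would be equidistant
from $z+e$ and $(z+e)'$, forcing $t(z)=0$. So the component sends $T(z)$ and
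$T(z')$ to unit multiples of $T(z+e)$ and $T((z+e)')$. Its determinant is a
unit, so it is an isomorphism between the two blocks of $L_{(a)}$. If
$t(z+e)=0$, it sends $T(z)$ to a unit multiple of $T(z+e)$. In cases (i) and
(ii) it sends $T(z)$ to a generator of a block of rank two.

Starting from $T(z)\in M$ and stepping towards the hyperplane, we reach case (i)
or (ii). So $M$ contains a block of rank two. The set $\{t>0\}$ is connected by
steps, so $M$ contains all blocks of rank two, and then all blocks of rank one.
Thus $L_{(a)}/aL_{(a)}$ is simple. Nakayama's lemma, applied in each block,
finishes the proof.
\end{proof}

\subsection{All hyperplanes}
If $\p$ has height one and contains no root form, put
$L_\p=\bigoplus_z\Lambda_\p T(z)$.

\begin{Definition}
Let $L=\bigcap_\p L_\p$, where $\p$ runs over the primes of height one. For
$v\in\CC^N$ let $V(v)=L\ot_\Lambda\CC_v$.
\end{Definition}

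Explicitly, a finite sum $\sum g_zT(z)$ lies in $L$ if and only if the only
poles of the $g_z$ are simple poles along root hyperplanes, and
$ag_{z'}\equiv-h(z)\,ag_z$ for every root form $a$ and every $z$. By Proposition
\ref{P:hyperplane}, $L$ is $U$-stable. We still have to show that it is flat.

The root and interlacing hyperplanes cut $\RR^N$ into \emph{chambers}. For a
chamber $C$ and $z\in\ZZ_0^N$, let $\Sigma_C(z)$ be the finite set of root forms
with $a(C)a(-z)<0$, and let $\ell_C(z)$ be its size. Let $p_C(z)$ be the product
of the interlacing forms with $\phi(C)>0>\phi(-z)$. Define $L^C\subset L$ by
requiring that $g_z/p_C(z)$ have no pole along any interlacing hyperplane.

The conditions defining $L$ and $L^C$ are imposed one prime of height one at a
time, so they commute with localization. By Lemma \ref{L:blocks} and Proposition
\ref{P:hyperplane}, for each prime $\p$ of height one
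\begin{equation}\label{E:local}
L^C_\p=\Lambda_\p UT(z).
\end{equation}
Here $z$ is arbitrary, except that we require $\phi(C)\phi(-z)>0$ when
$\p=(\phi)$ for an interlacing form $\phi$. In particular $L^C$ is $U$-stable.
Note also that $L^C\cap KT(z)=\Lambda\,p_C(z)T(z)$.

\begin{Lemma}\label{L:wall}
Suppose the root hyperplane $a=0$ is a wall of $C$. There is an $s$-semilinear
involution $\sigma_{C,a}$ of $L^C$ that sends each $T(z)$ to a multiple of
$T(z')$, and such that $\partial_{C,a}=a^{-1}(1-\sigma_{C,a})$ preserves $L^C$.
\end{Lemma}
\begin{proof}
The arrangement is $s$-stable, so $sC$ is the chamber across the wall and
$L^{sC}=L^C$. By \eqref{E:local}, $\sigma L^C_\p=h_1(z)L^C_{s\p}$ for every $z$
allowed at $\p$, and $z=0$ is allowed at all but finitely many $\p$. Since
$\Lambda$ is factorial, there is $f\in K^\times$ with $f\sigma L^C=L^C$, and $f$
is a unit of $\Lambda_{(a)}$. The scalar $(f\sigma)^2=f\,s(f)\rho$ is then a
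unit of $\Lambda$, so after rescaling $f$ we may assume it is $1$. This gives
$f\equiv\pm1$ modulo $a$, and we choose the sign so that $f\equiv1$.

Put $\sigma_{C,a}=f\sigma$. The operator
$\partial_{C,a}=\partial+\frac{1-f}a\sigma$ preserves $L_{(a)}$. It also sends
$L^C$ into $a^{-1}L^C$, so it preserves $L^C$.
\end{proof}

The involution is easy to compute. It sends $p_C(z)T(z)$ to
$\zeta\,p_C(z')T(z')$, where $\zeta\in\CC^\times$ is determined by
$\zeta\,p_C(z')\equiv h(z)p_C(z)$ modulo $a$.

We now define \emph{derived tableaux} $D_C(z)$, by induction on the number of
hyperplanes that strictly separate $C$ from $-z$. If there are none, set
$D_C(z)=T(z)$. Otherwise choose a wall of $C$ among them, let $C'$ be the
chamber across it, and set
\[
D_C(z)=\begin{cases}
D_{C'}(z)&\text{if the wall is $\phi=0$ and }\phi(C)<0,\\
\phi\,D_{C'}(z)&\text{if the wall is $\phi=0$ and }\phi(C)>0,\\
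\partial_{C,a}D_{C'}(z)&\text{if the wall is $a=0$.}
\end{cases}
\]

\begin{Proposition}\label{P:basis}
For any choice of walls, the $D_C(z)$ with $z\in\ZZ_0^N$ form a basis of $L^C$
over $\Lambda$.
\end{Proposition}
\begin{proof}
In the three cases we have $L^{C'}\subset L^C$, $\phi L^{C'}\subset L^C$ and
$L^{C'}=L^C$ respectively, so $D_C(z)\in L^C$. We claim that
\begin{equation}\label{E:triangular}
D_C(z)\in\frac{p_C(z)}{\prod_{a\in\Sigma_C(z)}a}\,T(z)
+\sum_{\ell_C(y)<\ell_C(z)}KT(y).
\end{equation}
The induction step is clear for an interlacing wall. For a root wall it follows
from the relations $\ell_C(z)=\ell_{C'}(z)+1$, $\ell_C(y)\leq\ell_{C'}(y)+1$ and
$\ell_C(y')=\ell_{C'}(y)$. In particular the $D_C(z)$ are linearly independent.

The root hyperplanes are the mirrors of an affine Weyl group. The number
$\ell_C(z)$ is the least distance from the alcove containing $C$ to an alcove
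whose closure contains $-z$. Reflecting an alcove in a mirror that separates it
from $C$ brings it closer to $C$ \cite[\S\S4.5, 5.7]{Hum}. Hence
$a(C)a(-z)>0$ implies $\ell_C(z')>\ell_C(z)$.

Now let $u=\sum g_yT(y)\in L^C$ be nonzero, and choose $z$ with $g_z\neq0$ and
$\ell_C(z)$ maximal. If $g_z$ has a pole along $a=0$, then $z'\neq z$ and
$g_{z'}\neq0$. So $\ell_C(z')\leq\ell_C(z)$, which forces $a\in\Sigma_C(z)$.
Thus $g_z$ is a polynomial multiple of the leading coefficient in
\eqref{E:triangular}. Subtracting that multiple of $D_C(z)$ and repeating, we
write $u$ in terms of derived tableaux.
\end{proof}

Fix $v\in\CC^N$. Let $B$ be the local ring of $\Lambda$ at $v$ and $\n$ its
maximal ideal. We call a chamber $C$ \emph{adapted} to $v$ if $\phi(C)<0$ for
the finitely many interlacing forms that vanish at $v$. We call $z\in\ZZ_0^N$
adapted if $\phi(-z)<0$ for the same forms. Both exist: take $z_{m,i}=q^{n-m}$
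for $m<n$ and a large integer $q$, and a chamber whose closure contains $-z$.
Finally, let
\[
W(v)=\{w\in W'\mid wv-v\in\ZZ_0^N\}.
\]
The $\n$-blocks correspond to the orbits of $W(v)$ on $v+\ZZ_0^N$.

\begin{Theorem}\label{T:main}
Let $\g$ be $\gl(n,\CC)$ or $\so(n,\CC)$. Then $L$ is a flat $U$-stable
$\Lambda$-module with $\A L=V_\A$. For every $v\in\CC^N$ the following hold.
\begin{enumerate}[(1)]
\item If $C$ is adapted to $v$, the $D_C(z)$ form a basis of $BL$ over $B$, and
their images form a basis of $V(v)$.
\item The module $V(v)$ is the sum of the spaces $V(v)[v+z]$ with
$z\in\ZZ_0^N$, and $\dim V(v)[v+z]$ is the size of the $W(v)$-orbit of $v+z$.
\item If $L'\subset V_K$ is a free $U$-stable $B$-submodule with
$\A L'=BV_\A$, then $L'=fBL$ for some $f\in K^\times$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have $\A L=V_\A$ because $L\subset V_\A$ and $L$ contains every $T(z)$. If
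$C$ is adapted, the $p_C(z)$ are units of $B$, so $BL=BL^C$. Proposition
\ref{P:basis} now gives (1), and with it flatness.

By Lemma \ref{L:blocks}, $BL$ is the direct sum of the $(BL)_O$ over the
$\n$-blocks $O$. Each summand is projective over a local ring, hence free of
rank $|O|$. It is killed by $\prod_{z\in O}(c-c(x+z))$ for every $c\in\Gamma$.
This gives (2).

In (3), the modules $L'$ and $BL$ agree at each height one prime of $B$ that
contains no root form. At each of the finitely many root forms $a$ vanishing at
$v$, they differ by a power of $a$, by Proposition \ref{P:hyperplane}. A free
$B$-module is the intersection of its localizations at the primes of height one,
so we may take $f$ to be the product of these powers.
\end{proof}

In the linear case, invert every root form except $a=x_{k,i}-x_{k,j}$. Then $L$
becomes the span of the $T(z)$ and the $(T(z)-T(z'))/a$, which is the lattice of
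\cite[\S4]{Zad}.

\section{The structure of the singular modules}
The next lemma is due to Ovsienko \cite{Ovs} in the linear case. In the
orthogonal case the dimension bound behind it was announced in
\cite[Remark 5.20]{CE}. We include a proof, based on a standard dimension count
for the Springer resolution.

\begin{Lemma}\label{L:free}
The algebra $U$ is free as a right $\Gamma$-module.
\end{Lemma}
\begin{proof}
Let $\mathcal N_n\subset\g_n^*$ be the set of elements whose restriction to
every $\g_m$ is nilpotent. We show by induction on $n$ that
$\dim(\mathcal N_n\cap\mathcal O)\leq\half\dim\mathcal O$ for every nilpotent
orbit $\mathcal O$. This is trivial when $\g_n$ is abelian.

Let $G_m$ be $GL(m)$ or $SO(m)$. For a nilpotent orbit
$\mathcal O'\subset\g_{n-1}^*$, let $\mathcal Y$ be the set of elements of
$\mathcal O$ that restrict into $\mathcal O'$. Then $\mathcal Y$ is isomorphic
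to $(\mathcal O\times-\mathcal O')\cap\mathfrak k^\perp$, where $\mathfrak k$ is
the diagonal copy of $\g_{n-1}$ in $\g_n\oplus\g_{n-1}$. Because the branching
is multiplicity free, the diagonal $G_{n-1}$ has finitely many orbits on the
flag variety $\mathcal B$ of $G_n\times G_{n-1}$, see \cite[\S3.1]{CE}. The
preimage of $\mathfrak k^\perp$ in $T^*\mathcal B$ is the union of the conormal
bundles of these orbits, so it has dimension $\dim\mathcal B$. The Springer
fibers over $\mathcal O\times-\mathcal O'$ have dimension
$\dim\mathcal B-\half(\dim\mathcal O+\dim\mathcal O')$ \cite[\S3.3]{CG}. Hence
$\dim\mathcal Y\leq\half(\dim\mathcal O+\dim\mathcal O')$.

The fibers of the equivariant map $\mathcal Y\to\mathcal O'$ therefore have
dimension at most $\half(\dim\mathcal O-\dim\mathcal O')$. By induction
$\dim(\mathcal N_n\cap\mathcal Y)\leq\half\dim\mathcal O$. There are finitely
many $\mathcal O'$, so the claim follows.

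Thus $\dim\mathcal N_n\leq\half(\dim\g-r_n)=\dim\g-N$. Since $\mathcal N_n$ is
the zero set of the symbols of the $N$ standard generators of $\Gamma$, these
symbols form a regular sequence in $S(\g)$. So $S(\g)$ is free over the algebra
they generate, and a homogeneous basis lifts to a basis of $U$ over $\Gamma$, as
in \cite{FO1}.
\end{proof}

\begin{Proposition}\label{P:cyclic}
If the closure of $C$ contains $-z$, then $L^C=\Lambda UT(z)$. For every $v$,
sending $1$ to $T(z)$ gives an isomorphism
$U/U\m_{v+z}\cong L^C\ot_\Lambda\CC_v$.
\end{Proposition}
\begin{proof}
If $uT(0)=0$, applying the maps $\tau_y$ shows that $u$ kills $V_K$. The center
of $U$ acts faithfully on $V_K$, and every nonzero ideal of $U$ meets the center
\cite[4.2.2]{Dix}. (In the linear case apply this to $\mathfrak{sl}(n)$ over the
field $\CC(\sum E_{i,i})$.) Hence $u=0$.

So $u\mapsto uT(0)$ sends a basis of $U$ over $\Gamma$ to a family of vectors
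that is linearly independent over $K^W$. These vectors are $W$-invariant by
Lemma \ref{L:symmetry}, so by Galois descent they are independent over $K$.
Applying $\tau_z$, we get $\Lambda UT(z)\cong U\ot_\Gamma\Lambda$, where
$c\in\Gamma$ acts on $\Lambda$ as $c(x+z)$. This module is free over $\Lambda$,
so it is the intersection of its localizations at the primes of height one. By
\eqref{E:local} that intersection is $L^C$.
\end{proof}

\begin{Theorem}\label{T:universal}
Let $v\in\CC^N$.
\begin{enumerate}[(1)]
\item If $z$ is adapted to $v$, then $V(v)\cong U/U\m_{v+z}$. This is a
Gelfand-Tsetlin module of finite length.
\item Every simple $U$-module $S$ with $S[v]\neq0$ is a subquotient of $V(v)$.
\item Up to isomorphism, the number of such modules $S$ is finite and nonzero,
and $\sum_S\dim S[v]\leq|W(v)\cdot v|\leq|W'|$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The isomorphism comes from Proposition \ref{P:cyclic}. The same proposition
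shows that $U/U\m_{v+z}$ depends only on the signs of $\phi(-z)$ for the
interlacing forms vanishing at $v$. Choose $z_1,\dots,z_d$ representing all the
sign patterns that occur. A nonzero subquotient $M$ of $V(v)$ contains an
eigenvector of $\Gamma$, so it receives a nonzero map from some $U/U\m_{v+z_j}$.
Thus $M[v+z_j]\neq0$, and the length of $V(v)$ is at most
$\sum_j\dim V(v)[v+z_j]$.

(2) Let $M=BUT(0)\subset BL$. By Proposition \ref{P:cyclic} we have
$M/\n M\cong U/U\m_v$, so there is a surjection $\pi\colon M\to S$ that kills
$\n M$. Let $O$ be the $\n$-block of $0$. By the Artin-Rees lemma,
$M_O\cap\n^j(BL)_O\subset\n M_O$ for some $j$. The submodule
$\pi(M\cap\n^jBL)$ therefore meets $S[v]$ trivially, so it is zero. Hence $S$ is
a subquotient of $BL/\n^jBL$. As $BL$ is free, this module has a finite
filtration whose quotients are isomorphic to $V(v)$.

(3) follows from (1), (2) and Theorem \ref{T:main}(2).
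\end{proof}

\begin{Theorem}\label{T:simple}
The module $V(v)$ is simple if and only if both of the following hold:
\begin{enumerate}[(a)]
\item $\beta(v)\notin\half+\ZZ$ for all $\beta\in P$;
\item in the orthogonal case, no row $m<n$ with $m$ even contains both an entry
in $\ZZ$ and an entry in $\half+\ZZ$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose (a) fails, so that some chamber is not adapted to $v$. Then there are
adjacent chambers $C$ and $C'$, with $C$ adapted, separated by a wall $\phi=0$
with $\phi(v)=0$. For $z$ with $\phi(-z)>0$ we may take $D_C(z)=D_{C'}(z)$, so
$L^{C'}$ has nonzero image in $V(v)$. Since $BL^{C'}\neq BL^C$, Nakayama's lemma
in each block shows that this image is proper. So $V(v)$ is not simple.

Assume (a) from now on. Every $z$ is adapted, so $V(v)\cong U/U\m_{v+z}$ is
generated by $T(z)$ for every $z$. Hence $\operatorname{End}_UV(v)$ is
isomorphic to the space of vectors killed by $\m_{v+z}$. Every nonzero submodule
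contains such a vector for some $z$, so it contains the image of a nonzero
endomorphism. It follows that $V(v)$ is simple if and only if
$\operatorname{End}_UV(v)=\CC$.

Let $W^\circ\subset W(v)$ be the subgroup generated by reflections. These
reflections correspond to the root forms vanishing at $v$, and for such a form
$s_\alpha(v+z)=v+z'$. In the linear case $W^\circ=W(v)$. In the orthogonal case,
group the entries of a row by their class in $(\CC/\ZZ)/\pm1$. The signed
permutations that preserve the row modulo $\ZZ$ form a product with one factor
for each class. This factor is a hyperoctahedral group for the classes of $0$
and $\half$, and otherwise it is conjugate to a symmetric group by sign changes.
In an even row we must keep only the elements that change an even number of
signs. So $W^\circ=W(v)$ exactly when (b) holds.

Suppose (b) fails, and choose $z$ so that $v+z$ has trivial stabilizer in $W'$.
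The block $O$ of $z$ contains at least two $W^\circ$-orbits, and the conditions
defining $BL$ do not link different orbits. So $V(v)[v+z]$ is a direct sum of at
least two nonzero $\Gamma$-modules. It has two independent eigenvectors, and
$V(v)$ is not simple.

Suppose (b) holds. Let $O$ be the block of $0$ and $M=(BL)_O$. We must show that
$\m_v$ kills only a line in $M/\n M$. Each $T(z)$ is nonzero in $V(v)$, and
$T(z)=h(z)T(z')$ in $V(v)$ for each root form vanishing at $v$. Since $O$ is a
single $W^\circ$-orbit, the $T(z)$ with $z\in O$ span one line of $M/\n M$. So
there is a $B$-linear map $\epsilon\colon M\to B$ such that every
$\epsilon(T(z))$ with $z\in O$ is a unit.

Let $\mathcal E$ be the image of $B\ot\Gamma$ in $\operatorname{End}_BM$. It has
rank $|O|$, and we claim that it is free. Let $G=W(v)$, and let $G_0\subset G$
be the stabilizer of $v$. Both act linearly on the coordinates $x-v$, and so on
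the completion $\hat B$. The completion of $\Lambda^{W'}$ at $v$ is
$\hat B^{G_0}$. If $v+z=wv$ and $c\in\Lambda^{W'}$, then
$c(x+z)=c(v+w^{-1}(x-v))$. So $\hat B\ot_B\mathcal E$ is a quotient of
$\hat B\ot_{\hat B^G}\hat B^{G_0}$. As $G$ is a reflection group, Chevalley's
theorem shows that the latter is free of rank $[G:G_0]=|O|$. The claim follows.

Consider the $\Gamma$-linear map
\[
M\to\operatorname{Hom}_B(\mathcal E,B),\qquad
u\mapsto\bigl(g\mapsto\epsilon(gu)\bigr),
\]
between free modules of the same rank. Over the residue field of a height one
prime of $B$, its kernel is a $\Gamma$-submodule killed by $\epsilon$. By Lemma
\ref{L:blocks} and \eqref{E:jordan}, a nonzero such submodule would contain some
$T(z)$, so the kernel is zero. The determinant of the map is therefore a unit.
Thus $M/\n M$ is dual to the cyclic $\Gamma$-module $\mathcal E/\n\mathcal E$,
and $\m_v$ kills only a line in it.
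\end{proof}

Condition (b) has no counterpart for $\gl(n,\CC)$, and it can fail at generic
tableaux. For example, take $\g=\so(5,\CC)$ and a tableau with fourth row
$(0,\half)$ and general entries elsewhere. No off-diagonal coefficient of
\eqref{E:action} has a zero or a pole on $v+\ZZ_0^N$, and yet $V(v)$ is not
simple.

\begin{Corollary}
The maximum of $\dim S[v]$, over all simple Gelfand-Tsetlin modules $S$ and all
tableaux $v$, is $|W'|$. For $\so(n,\CC)$ this is $\prod_{m=2}^{n-1}|W_m|$,
where $|W_{2r}|=2^{r-1}r!$ and $|W_{2r+1}|=2^rr!$.
\end{Corollary}
\begin{proof}
The upper bound is Theorem \ref{T:universal}(3). Take $v\in\ZZ^N$ with trivial
stabilizer in $W'$. Then $V(v)$ is simple by Theorem \ref{T:simple}. Since
$W(v)=W'$, Theorem \ref{T:main} gives $\dim V(v)[v]=|W'|$.
\end{proof}

\end{document}
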